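\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cg}{\mathfrak{c}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\hd}{\mathrm{DH}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title{Jump formulas for Hamiltonian actions of compact Lie groups}
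\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small
\tableofcontents
}

\section{Introduction}

Let $K$ be a compact connected Lie group with maximal torus $T$, and let $(M,\Omega,\Phi)$ be a connected Hamiltonian $K$-manifold, prequantized by a line bundle $L$. We only require that $\Phi$ be {\em proper}. The Kirwan polyhedron $\Delta=\Phi(M)\cap\tg^*_+$ is divided into chambers, and a chamber $\cg$ carries two invariants:

- the polynomial $\hd_\cg$, whose value at $a\in\cg$ is the volume of the reduced space $M_a$,

- the periodic polynomial $\mm_\cg(\mu,k)=RR(M_a,L^k\otimes\Cbb_{-\mu})$, which is supported on a sublattice $\Xi\subset\Lambda^*\times\Zbb$.

\noindent When $M$ is compact, $k\geq 1$ and $\mu\in k\overline{\cg}$, the number $\mm_\cg(\mu,k)$ is the multiplicity of the irreducible representation $V_\mu$ in $RR(M,L^k)$ \cite[Corollaries 2.11 and 2.12]{MS}.

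\medskip

Paradan \cite{P} computed the jump $\mm_{\cg_+}-\mm_{\cg_-}$ between adjacent chambers when $K$ is a torus, $M$ is compact and the generic stabilizer is finite. He deduced that the jump vanishes on a strip around the wall. He also proved that the strip is optimal, under a hypothesis on the fixed components lying over the wall. The case of partition functions was developed further in \cite{BV,DPV}.

Here we treat all $K$ and all $M$. We find the exact strip, with no hypothesis, at every facet of $\Delta$, including the facets in the boundary of the Weyl chamber. We do the same at every wall of a branching law or of a linear action. At other walls optimality can fail, and we classify the simple groups whose coadjoint orbits exhibit this failure.

\medskip

We need some notation. Let $A$ be the affine span of $\Delta$, and let $\sigma$ be the open face of $\tg^*_+$ containing the relative interior of $\Delta$. Let $\Gamma$ be the kernel of the action of $T$ on $\Phi^{-1}(\sigma)$. A {\em wall} consists of a hyperplane $\Pi\subset A$ and a generic point $\xi\in\Pi\cap\Delta$ lying in no chamber (Definition \ref{def:wall}). We fix a rational vector $\beta\in\tg$ which is constant on $\Pi$ but not on $A$, and we put
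$$
q(\mu,k)=\langle\mu-k\xi,\beta\rangle .
$$
The {\em levels} of a function $f$ on $\Lambda^*\times\Zbb$ are the elements of
$$
\Lev(f)=\{q(\mu,k)\ \vert\ f(\mu,k)\neq 0\}.
$$

Let $N\neq 0$ be a complex vector bundle on whose fibers $\beta$ acts with non-zero weights. We write $s^+(N)$ and $-s^-(N)$ for the sums of the positive and of the negative weights. If $\Sigma(N)$ is the additive monoid generated by the absolute values of the weights, we set
$$
\Lev(N)=\big(s^+(N)+\Sigma(N)\big)\cup\big(-s^-(N)-\Sigma(N)\big).
$$
Finally $\delta(N)$ is the difference of the two polarized inverses of $\wedge^\bullet\overline{N}$ (see (\ref{eq:delta})).

Suppose first that $\xi\in\sigma$. Let $\cg_\pm$ be the chambers adjacent to $\xi$, with $\beta$ increasing from $\cg_-$ to $\cg_+$. One of them may be outside $\Delta$. Let $Z$ run over the components of $M^\beta$ that meet $\Phi^{-1}(\xi)$. Over $P_Z=Z\cap\Phi^{-1}(\xi)$ the normal bundle of $Z$ splits as
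\begin{equation}\label{eq:split}
\Ncal_Z\ \oplus\bigoplus_{(\alpha,\xi)>0,\ \langle\alpha,\beta\rangle\neq 0}\Cbb_\alpha ,
\end{equation}
where $\alpha$ runs over the roots of $K$. We put $s^\pm=\min_Z s^\pm(\Ncal_Z)$.

\medskip

{\bf Theorem A.}\quad {\em Let $\xi\in\sigma$. For all $(\mu,k)\in\Lambda^*\times\Zbb$,
$$
\mm_{\cg_+}(\mu,k)-\mm_{\cg_-}(\mu,k)=\sum_Z RR\big(P_Z/T,\ L^k\otimes\Cbb_{-\mu}\otimes\delta(\Ncal_Z)\big).
$$
The levels of the jump belong to $\bigcup_Z\Lev(\Ncal_Z)$, so that it vanishes on the strip
\begin{equation}\label{eq:strip}
-s^-<q(\mu,k)<s^+ .
\end{equation}
If there is only one $Z$, as is always the case for a facet of $\Delta$, the set of levels is exactly $\Lev(\Ncal_Z)$. In general, $\pm s^\pm$ is a level as soon as $T/\Gamma$ has no stabilizer of even order on $\Phi^{-1}(\cg_\mp)$.}

\medskip

The formula of Theorem A is that of Paradan, transported to the symplectic cross-section. For projective manifolds, the strip (\ref{eq:strip}) is closely related to the windows of \cite{Te,HL,BFK}.

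The cross-section gives no access to the walls with $\xi\notin\sigma$, which have no counterpart for a torus. Such a wall lies in a facet of $\Delta$. Let $\cg$ be the adjacent chamber, and choose the sign of $\beta$ so that $\beta$ increases towards $\cg$. We call the wall {\em reflecting} if some simple root $\alpha$ is orthogonal to $\xi$ and parallel to $A$. This is automatic when the generic stabilizer is finite. In that case we take $\beta=\alpha^\vee$, and $\su\subset\kg$ denotes the subalgebra attached to $\alpha$.

\medskip

{\bf Theorem B.}\quad {\em Let $\xi\notin\sigma$. Exactly one of the following cases occurs.

{\bf (a)} The wall is reflecting, and some point of $\Phi^{-1}(\xi)$ has zero stabilizer in $\su$. Then $\mm_\cg$ vanishes for $-2<q<0$, and $-2$ is a level of $\mm_\cg$.

{\bf (b)} The wall is reflecting, some $x\in\Phi^{-1}(\xi)$ has stabilizer $\Rbb\beta$ in $\su$, and the non-zero weights of $\beta$ on the symplectic slice at $x$ are $-a_1,\ldots,-a_p<0$, with $p\geq 1$. Let $P$ be the component of $x$ in $M^\beta\cap\Phi^{-1}(\xi)$. Then
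$$
\mm_\cg(\mu,k)=RR\big(P/T,\ L^k\otimes\Cbb_{-\mu}\otimes\delta(\Ncal)\big)
$$
for a bundle $\Ncal$ with weights $-2,-a_1,\ldots,-a_p$, and $\Lev(\mm_\cg)=\Lev(\Ncal)$. The exact strip is $-(2+\sum a_i)<q<0$.

{\bf (c)} In all the remaining cases $\hd_\cg(\xi)>0$ and $\Lev(\mm_\cg)=q(\Xi)$, so that there is no strip.}

\medskip

The proof uses a reflection formula (Theorem \ref{th:reflection}), which computes the sum $\mm_\cg(\mu,k)+\mm_\cg(s_\alpha\mu-\alpha,k)$ from the fixed points of $\alpha^\vee$.

In Section \ref{sec:rep} we consider a pair $K\subset\tilde K$ of compact connected groups, with maximal tori $T\subset\tilde T$. The multiplicity of $V_\mu$ in the $\tilde K$-module $V_\lambda$ is a periodic polynomial in $(\lambda,\mu)$ on each chamber of the branching cone (see for instance \cite{BaV}).

\medskip

{\bf Theorem C.}\quad {\em A wall of the branching cone which contains a pair of regular weights has an equation $\langle\mu-w\lambda,\gamma\rangle=0$, with $\gamma\in\tg$ and $w$ in the Weyl group of $\tilde K$, for which the following holds. Let $b_1,\ldots,b_r$ be the positive weights of $\gamma$ on $(\tilde\kg/\kg)\otimes\Cbb$. The jump across the wall is not identically zero on the hyperplane
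$$
\langle\mu+\rho-w(\lambda+\tilde\rho),\gamma\rangle=j
$$
if and only if $\vert j\vert\in\sum_{i}(\frac12+\Nbb)\,b_i$.}

\medskip

For the Littlewood-Richardson coefficients this gives $p(n-p)-1$ parallel linear factors (Corollary \ref{cor:LR}). They are the analogue of the factors found for weight multiplicities by Billey-Guillemin-Rassart \cite{BGR} and made precise in \cite{P}. The possibility of linear factors for Littlewood-Richardson polynomials is raised in \cite{Tr}, and the singularities of the corresponding volume function are studied in \cite{CMZ}.

It remains to decide whether (\ref{eq:strip}) is optimal at every interior wall. Paradan proved that it is for the coadjoint orbits of $\SU(n)$. The general answer is negative, even for coadjoint orbits.

\medskip

{\bf Theorem D.}\quad {\em Let $K$ be simple and simply connected, and let $T$ act on the orbits $K\cdot\lambda$ of the non-zero dominant weights.

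{\bf (a)} If $K$ is of type $A_n$, $B_2$, $B_3$, $C_3$, $D_4$ or $G_2$, both inequalities in (\ref{eq:strip}) are optimal, for every $\lambda$ and every wall.

{\bf (b)} In every other type, there are a regular $\lambda$ and an interior wall for which $\mm_{\cg_+}=\mm_{\cg_-}$ identically.}

\medskip

At a wall where several components cancel each other, Theorem A still computes the jump, but we have no closed expression for its set of levels.

In Section \ref{sec:linear} we apply Theorem A to the multiplicities in a symmetric algebra, which generalize the vector partition functions.

\medskip

\begin{center}
{\bf Notations}
\end{center}

{\em We put $\Lambda=\ker(\exp:\tg\to T)$ and $\Lambda^*=\hom(\Lambda,\Zbb)$. The element $t=\exp X$ acts on $\Cbb_\mu$ by $t^\mu=e^{2i\pi\langle\mu,X\rangle}$. We have $c_1(L)=[\Omega]$, and a vector $X$ which fixes $x$ acts on $L_x$ with weight $\langle\Phi(x),X\rangle$. Symplectic vector bundles are given compatible complex structures. As in \cite{P}, the signs are such that the moment map of $\Cbb_\eta$ has image $-\Rbb^{\geq0}\eta$, and the tangent space of $K\cdot a$ at $a\in\tg^*$ is $\bigoplus_{(\alpha,a)>0}\Cbb_\alpha$. The direction of an affine space $A$ is $\vec A$. We write $\rho$ for the half sum of the positive roots, $w\bullet\mu=w(\mu+\rho)-\rho$, and $\Nbb=\{0,1,2,\ldots\}$.}

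\section{Walls and Duistermaat-Heckman polynomials}\label{sec:walls}

\subsection{Chambers and walls}

We use the following facts from \cite{LMTW}. The set $\Delta$ is convex and locally polyhedral, and the fibers of $\Phi$ are connected. If $\Phi(x)\in\Delta$, the image of an invariant neighborhood of $x$ contains a neighborhood of $\Phi(x)$ in $\Delta$. The cross-section $Y=\Phi^{-1}(\sigma)$ is a connected symplectic submanifold, on which the semi-simple part of the stabilizer of $\sigma$ acts trivially. Its symplectic normal bundle is $\bigoplus_{(\alpha,\sigma)>0}\Cbb_\alpha$.

The Lie algebra of $\Gamma$ is $\vec A^\perp$. The group $\Gamma$ acts on $L\vert_Y$ by a character $\chi$, and we define $\Xi=\{(\mu,k)\ \vert\ \mu\vert_\Gamma=\chi^k\}$.

A {\em chamber} is a connected component of the set of regular values of the proper map $\Phi:Y\to A\cap\sigma$. For $a$ in a chamber $\cg\subset\Delta$, the quotient $M_a=\Phi^{-1}(a)/T$ is a symplectic orbifold, whose dimension we denote by $2d$. The class of its symplectic form $\Omega_a$ is an affine function of $a\in\cg$ \cite{DH}, and $\hd_\cg(a)=\int_{M_a}\Omega_a^d/d!$. For a chamber outside $\Delta$ we have $\mm_\cg=0$.

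\begin{defi}\label{def:wall}
Let $\Pi$ be a rational hyperplane of $A$. A point $\xi\in\Pi\cap\Delta$ is {\em generic} if every root orthogonal to $\xi$ is orthogonal to $\Pi$, and if $\tg_x\subset\vec\Pi^\perp$ for all $x\in\Phi^{-1}(\xi)$. The pair $(\Pi,\xi)$ is a {\em wall} if $\xi$ is generic, rational, and in no chamber.
\end{defi}

\begin{lem}\label{lem:generic}
The non-generic points lie in a locally finite union of proper affine subspaces of $\Pi$. Near a generic point, all the points of $(A\cap\sigma)\setminus\Pi$ are regular values.
\end{lem}

{\em Proof.} Let $\xi\in\Pi\cap\Delta$ and $x\in\Phi^{-1}(\xi)$. By the slice theorem, the points $y\in\Phi^{-1}(\tg^*)$ close to $x$ have finitely many stabilizers $\tg_y\subset\tg_x$. Each such $y$ is joined to $x$ by a path fixed by $\tg_y$, so $\Phi(y)\in\xi+\tg_y^\perp$. Since $\Phi$ is proper, this gives the first assertion. If $\xi$ is generic and $y$ is a critical point of $\Phi:Y\to A$, then $\vec A^\perp\subsetneq\tg_y\subset\vec\Pi^\perp$. Hence $\tg_y=\vec\Pi^\perp$ and $\Phi(y)\in\Pi$. $\Box$

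\medskip

The hyperplanes which bound the chambers are rational, because $M$ is prequantized. So every pair of adjacent chambers, and every chamber adjacent to a facet, arises from a wall.

\subsection{Local models}\label{sec:models}

Until the end of Section \ref{sec:walls}, $(\Pi,\xi)$ is a wall with $\xi\notin\sigma$. Let $\zg$ be the center of $\kg_\xi$. We have $\vec A\cap\zg^*=\vec\Pi$, and the tangent cone $C$ of $\Delta$ at $\xi$ is a half-space of $\vec A$ bounded by $\vec\Pi$.

The inverse image $U$ of a small ball around $\xi$ in $\kg_\xi^*$ is a Hamiltonian $K_\xi$-manifold. Let $x\in\Phi^{-1}(\xi)$ have stabilizer $H$ and symplectic slice $V$, and let $\phi:V\to\hg^*$ be the quadratic moment map. By the normal form of Marle and Guillemin-Sternberg (see \cite{SL}), a neighborhood of $K_\xi\cdot x$ in $U$ is modelled on
\begin{equation}\label{eq:model}
K_\xi\times_H(\hg^\perp\times V),\qquad \Phi[g,\eta,v]=\xi+g(\eta+\phi(v)).
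\end{equation}
Every element of $\hg$ is conjugate under $K_\xi$ to an element of $\tg$, which again fixes a point of $\Phi^{-1}(\xi)$. Since $\xi$ is generic, it follows that $\hg$ annihilates $\vec\Pi$.

Suppose now that $x$ is {\em minimal}, in the sense that no point of $\Phi^{-1}(\xi)$ has a stabilizer strictly contained in $H$. Then $\phi^{-1}(0)=V^H$ by (\ref{eq:model}). Write $V=V^H\oplus V_1$. The model becomes $V^H\times X$, where
$$
X=K_\xi\times_H(\hg^\perp\times V_1).
$$
The map $\phi$ vanishes only at the origin of $V_1$. Hence the moment map of $X$ is proper, and $\Cbb[V_1]^H=\Cbb$ by the Kempf-Ness theorem.

\begin{lem}\label{lem:positive}
If the reduced spaces $X_a$ are zero-dimensional for $a\in\cg$ close to $\xi$, then $\hd_\cg(\xi)>0$.
\end{lem}

{\em Proof.} As $a$ tends to $\xi$, the fiber of $X$ over $a$ is non-empty and shrinks to the zero section. So $M_a$ contains $B\times X_a$ as an open subset, where $B\subset V^H$ is a ball independent of $a$. Thus $\hd_\cg(a)\geq\mathrm{vol}(B)$. $\Box$

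\subsection{Walls which are not reflecting}

The next result is reminiscent of Panyushev's description of the homogeneous spaces of rank one \cite{Pan}.

\begin{prop}\label{prop:nonreflecting}
If the wall is not reflecting, then $\hd_\cg(\xi)>0$.
\end{prop}

{\em Proof.} Take $x$ minimal. Let $\mathbf G$ and $\mathbf H$ be the complexifications of $K_\xi$ and $H$, and consider the smooth affine variety $\mathbf X=\mathbf G\times_{\mathbf H}V_1$. Near $K_\xi/H$, the Hamiltonian manifold $X$ is isomorphic to $\mathbf X$ with a K\"ahler form. The highest weights of $\Cbb[\mathbf X]$ generate the cone $C$ \cite[Sections 4 and 6]{Sj}. If $\Cbb[\mathbf X]$ is multiplicity free, the reduced spaces are points \cite{Br,Kn}. By Lemma \ref{lem:positive}, it is therefore enough to show that two highest weight vectors $u,v\in\Cbb[\mathbf X]$ of the same weight $\lambda$ are proportional.

{\em Step 1: the rational function $v/u$ is $\mathbf G$-invariant.} Let $\alpha$ be a simple root of $K_\xi$, with Chevalley generators $e_\alpha,f_\alpha$. Consider
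$$
z=u\,f_\alpha v-v\,f_\alpha u .
$$
We have $e_\alpha z=\langle\lambda,\alpha^\vee\rangle(uv-vu)=0$. The other $e_{\alpha'}$ commute with $f_\alpha$, so they also kill $z$. The weight of $z$ is $2\lambda-\alpha$, which is not in $\vec A$ because $\alpha\notin\vec A$. Hence $z=0$, that is $f_\alpha(v/u)=0$. Since $v/u$ is also invariant under the Borel subgroup, it is $\mathbf G$-invariant.

{\em Step 2: the case $H\supset[K_\xi,K_\xi]$.} Write the restriction of $v/u$ to the fiber $V_1$ as a quotient $f_1/f_2$ of coprime polynomials. The $f_i$ are eigenvectors of $H$ for some character, and this character extends to $K_\xi$. So $f_i$ extends to an eigenvector of $\mathbf G$ in $\Cbb[\mathbf X]$. Its weight lies in $C\cap\zg^*=\vec\Pi$, and therefore vanishes on $\hg$. Then a power of $f_i$ is $H$-invariant, hence constant. Thus $v/u$ is constant.

{\em Step 3: the case $H\not\supset[K_\xi,K_\xi]$.} The subalgebra $\Cbb[\mathbf G/\mathbf H]\subset\Cbb[\mathbf X]$ now has a non-central highest weight $\lambda_0$, and $C=\vec\Pi+\Rbb^{\geq0}\lambda_0$. Moreover every rational element of $\vec\Pi$ has a positive multiple which is a character of $K_\xi$ trivial on $H$. So for some $n\geq1$, $\Cbb[\mathbf G/\mathbf H]$ contains a highest weight vector $u_0$ of weight $n\lambda$.

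By Step 1, $u^n/u_0$ is $\mathbf G$-invariant. It is regular on the open set $\{u_0\neq0\}$, which meets every $\mathbf G$-orbit. Hence it belongs to $\Cbb[\mathbf X]^{\mathbf G}=\Cbb[V_1]^H=\Cbb$. The same holds for $v^n/u_0$, and $v/u$ is constant. $\Box$

\subsection{Reflecting walls}\label{sec:reflecting}

Suppose that the wall is reflecting, with simple root $\alpha$ and $\beta=\alpha^\vee$. Then $C=\vec\Pi+\Rbb^{\geq0}\alpha$. In particular $\alpha$ is dominant for $K_\xi$, so it is orthogonal to the other simple roots of $K_\xi$. Hence $\su$ is an ideal of $\kg_\xi$, and
$$
\Phi(U)\subset\xi+\vec\Pi+\su^* .
$$
Choose a central subtorus $S\subset K_\xi$ such that the restriction $\vec\Pi\to\mathfrak s^*$ is bijective, and put $G=\SU(2)\times S$. The annihilator of $\vec\Pi+\su^*$ is an ideal complementary to $\ggot$ in $\kg_\xi$, and it acts trivially on $U$. So we may regard $U$ as a Hamiltonian $G$-manifold, and apply Section \ref{sec:models} with $G$ in place of $K_\xi$. The stabilizers $\ggot_x$, $x\in\Phi^{-1}(\xi)$, are contained in $\su$.

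For a component $P$ of $U^\beta\cap\Phi^{-1}(\xi)$, let $N_P=N_P^+\oplus N_P^-$ be the normal bundle of $U^\beta$ in $U$ along $P$, split according to the sign of the weights of $\beta$. The orbits in $\Phi^{-1}(\xi)$ are isotropic. So, if $\ggot_x=\Rbb\beta$, the fiber of $N_P$ at $x$ is the sum of $\Cbb_\alpha\oplus\Cbb_{-\alpha}$ and of the non-trivial part of the slice $V$.

We call $x\in\Phi^{-1}(\xi)$ {\em polarized} if $\ggot_x$ is a line which acts non-trivially on $V$, with all its non-zero weights of the same sign.

\begin{prop}\label{prop:three}
Exactly one of the following cases occurs.

{\bf (a)} Some point of $\Phi^{-1}(\xi)$ has a finite stabilizer in $G$. Then there is $c>0$ such that $\hd_\cg(\xi+t\alpha)\geq c\,t$ for small $t>0$. The root $\alpha$ is trivial on $\Gamma$, and $\rk N_P^\pm\geq2$ for every $P$.

{\bf (b)} Some point of $\Phi^{-1}(\xi)$ is polarized. Then $U^\beta\cap\Phi^{-1}(\xi)$ has two components $P$ and $s_\alpha P$, and $N_P=\Cbb_\alpha\oplus\Ncal$, where $\Ncal$ has negative weights $-2,-a_1,\ldots,-a_p$. After shrinking $U$, there is an equivariant map $\pi:U\to G\cdot\beta$ such that $\pi=\beta$ on $P$ and $\langle\Phi,\pi\rangle\geq0$ on $U$.

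{\bf (c)} No point is of either kind. Then $\hd_\cg(\xi)>0$.
\end{prop}

{\em Proof.} We start with (b). The points of $\Phi^{-1}(\xi)$ near $x$ are the $[g,0,v]$ with $\phi(v)=0$. If $x$ is polarized, such a $v$ is fixed by $\ggot_x$. So the polarized points form an open subset of the fiber.

This subset is also closed. Indeed, if a polarized point $y=[1,0,v]$ is close to $x$, then $\ggot_y\subset\ggot_x$ has the same weights on the tangent spaces of $U$ at $x$ and at $y$. Their sum is not zero, so $\ggot_x\neq\su$. Hence $\ggot_x=\ggot_y$ and $x$ is polarized. As the fiber is connected, all its points are polarized as soon as one is. In particular (a) and (b) exclude each other.

In case (b), let $\pi(x)$ be the unique conjugate of $\beta$ which fixes $x\in\Phi^{-1}(\xi)$ and has weights $\leq0$ on the slice. This defines an equivariant fibration of $\Phi^{-1}(\xi)$ over the sphere $G\cdot\beta$. Its fiber $P=\pi^{-1}(\beta)$ is connected, and the fixed points of $\beta$ are $P$ and $\pi^{-1}(-\beta)=s_\alpha P$. The description of $N_P$ follows from the remark preceding the proposition. On the model at a point of $P$, we extend $\pi$ by $\pi[g,\eta,v]=g\beta$, and then $\langle\Phi,\pi\rangle=\langle\phi(v),\beta\rangle\geq0$. We add these extensions in $\su$, using an invariant partition of unity. The sum does not vanish near $\Phi^{-1}(\xi)$, and its radial projection on $G\cdot\beta$ is the required map.

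In case (a), let $x$ have finite stabilizer $H$. By (\ref{eq:model}), $M_{\xi+t\alpha}$ contains the quotient by $H$ of the product of a fixed ball of $V$ with a sphere of area proportional to $t$. This gives the lower bound. The points $[g,t\,g^{-1}\alpha,0]$ belong to $Y$ and tend to $gx$, so $\Gamma$ fixes $G\cdot x$ pointwise. For $\gamma\in\Gamma$, the commutators $g^{-1}\gamma g\gamma^{-1}$, $g\in\SU(2)$, then fix $x$. They form a connected subset of a finite group, so they are trivial and $\gamma^\alpha=1$.

The reduced space $M_\xi$ has a dense orbit type stratum \cite[Theorem 5.9]{SL}. So the points with finite stabilizer are dense in $\Phi^{-1}(\xi)$. Let $y\in P$. If $\ggot_y=\Rbb\beta$, density forces the slice at $y$ to have weights of both signs. If $\ggot_y=\su$, it forces the non-trivial part of the slice to be different from $0$ and from the irreducible modules $\Cbb^2$ and $\Cbb^3$, in which all the zeros of $\phi$ have infinite stabilizers. In both situations $\rk N_P^\pm\geq2$.

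In case (c), take $x$ minimal. If $\ggot_x$ is a line, its weights on $V_1$ are non-zero and of one sign. Since $x$ is not polarized, $V_1=0$. If $\ggot_x=\su$, then $V_1$ has no non-constant invariant, so $V_1$ is $0$ or $\Cbb^2$. In both situations $\dim X\leq2\dim S+4=\dim G+\rk G$. So the reduced spaces of $X$ at regular values are zero-dimensional, and Lemma \ref{lem:positive} applies. $\Box$

\section{Jump formulas for the multiplicities}\label{sec:jump}

\subsection{Riemann-Roch numbers of orbifolds}

Let $P$ be a compact connected $T$-manifold with constant infinitesimal stabilizer $\hg$, such that $P/T$ is a symplectic orbifold. For a $T$-bundle $E$ on $P$, we denote by $RR(P/T,E)$ the Riemann-Roch number of the orbifold bundle $E^\hg/T$. It vanishes if the generic stabilizer has no invariant vector in $E$. It does not change when $T$ is replaced by a finite cover, or when $P$ is deformed.

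If $\hg=0$, the theorem of Atiyah and Kawasaki \cite{At,Ka} reads
\begin{equation}\label{eq:AK}
RR(P/T,E)=\sum_{t\in T}\ \sum_{D}\frac{1}{\vert H_D\vert}\int_D\frac{\mathrm{Td}(D)\,\mathrm{Ch}^t(E)}{\det(1-t^{-1}e^{-R_D})}.
\end{equation}
Here $D$ runs over the components of $P^t/T$, the group $H_D$ is the generic stabilizer over $D$, and $R_D$ is the normalized curvature of the normal bundle of $D$.

Given a wall, we choose $k_0\geq1$ such that $k_0\xi\in\Lambda^*$ and such that the stabilizers in $T$ of the points of $\Phi^{-1}(\xi)$ act trivially on
$$
\Lcal=L^{k_0}\otimes\Cbb_{-k_0\xi}.
$$
This is possible because their identity components act trivially. The same property then holds near $\Phi^{-1}(\xi)$. Let $P$ be contained in this neighborhood, with generic stabilizer $H$ and $\dim P/T=2e$. By (\ref{eq:AK}), $RR(P/T,E\otimes\Lcal^n)$ is a polynomial in $n$, and
\begin{equation}\label{eq:leading}
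RR(P/T,E\otimes\Lcal^n)=n^e\,\rk(E^H)\int_{P/T}\frac{c_1(\Lcal)^e}{e!}+O(n^{e-1}).
\end{equation}
On $M_a$, for $a$ in a chamber adjacent to $\xi$, we have $c_1(\Lcal)=k_0\lim_{a\to\xi}[\Omega_a]$.

Let $N=N^+\oplus N^-$ be a non-zero bundle as in the introduction, split according to the sign of the weights of $\beta$. The two polarized inverses of $\wedge^\bullet\overline N$ and their difference are
\begin{equation}\label{eq:delta}
[N]_\pm=(-1)^{\rk N^\pm}\det N^\pm\otimes S^\bullet\big(N^\pm\oplus\overline{N^\mp}\big),\qquad\delta(N)=[N]_+-[N]_- .
\end{equation}
Each $[N]_\pm$ is multiplicative in $N$. The part of $\delta(N)$ of weight $j$ is a vector bundle $S_j(N)$ multiplied by a sign $\epsilon_j(N)$, and $S_j(N)\neq0$ exactly when $j\in\Lev(N)$. The sign is $(-1)^{\rk N^+}$ for $j\geq s^+(N)$, and $-(-1)^{\rk N^-}$ for $j\leq-s^-(N)$.

Suppose that $\xi\in\sigma$, or that the wall is reflecting. A component $P$ of $M^\beta\cap\Phi^{-1}(\xi)$ is then a component of a level set of the $T$-moment map of $Y^\beta$, or of $U^\beta$. Its infinitesimal stabilizer is $\vec\Pi^\perp$ at every point. So $P/T$ is a symplectic orbifold, and $c_1(\Lcal)$ is $k_0$ times its symplectic class. The next lemma extends to all levels the argument used in \cite[Section 3.5]{P} for the two extreme ones.

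\begin{lem}\label{lem:levels}
Let $P_1,\ldots,P_r$ be such components, with bundles $N_i\to P_i$, and let
$$
J(\mu,k)=\sum_i RR\big(P_i/T,\ L^k\otimes\Cbb_{-\mu}\otimes\delta(N_i)\big).
$$
Put $I_j=\{i\ \vert\ j\in\Lev(N_i)\}$. If $I_j$ is empty, then $j\notin\Lev(J)$. If $I_j$ is not empty and the signs $\epsilon_j(N_i)$, $i\in I_j$, are equal, then $j\in\Lev(J)$.
\end{lem}

{\em Proof.} The weight of $\beta$ on $L^k\otimes\Cbb_{-\mu}$ is $-q(\mu,k)$. So only $S_j(N_i)$ contributes when $q(\mu,k)=j$, which proves the first assertion.

Now let $H_i$ be the generic stabilizer on $P_i$. Choose $\mu_0\in\Lambda^*$ such that, for some $i\in I_j$, the character $\mu_0\vert_{H_i}$ occurs in $S_j(N_i)$. Then $q=j$ at all the points $(\mu_0+nk_0\xi,nk_0)$. We make this choice with $P_i/T$ of maximal dimension $2e$ among the $i\in I_j$. By (\ref{eq:leading}), the coefficient of $n^e$ in $J(\mu_0+nk_0\xi,nk_0)$ is a sum of terms of the same sign, one of which is not zero. $\Box$

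\subsection{The abelian formula}

We need Paradan's formula for orbifolds which are not compact. We prove it with the master space of Thaddeus \cite{Th} and the comparison of two expansions used in \cite{DGMW}; see also \cite{Met}.

\begin{prop}\label{prop:abelian}
Let $X$ be a Hamiltonian orbifold for a torus $T$, whose moment map $\Psi$ is proper over a neighborhood of $\xi$. Let $\beta\neq0$ be rational. Assume that every point of $\Psi^{-1}(\xi)$ with infinite stabilizer is a manifold point, with infinitesimal stabilizer $\Rbb\beta$. Let $\xi_\pm$ be close to $\xi$, with $\pm\langle\xi_\pm-\xi,\beta\rangle>0$. Then, for every $T$-bundle $E$,
$$
RR(X_{\xi_+},E)-RR(X_{\xi_-},E)=\sum_P RR\big(P/T,E\otimes\delta(N_P)\big).
$$
Here $P$ runs over the components of $X^\beta\cap\Psi^{-1}(\xi)$, and $N_P$ is the normal bundle of $X^\beta$ along $P$.
\end{prop}

{\em Proof.} As in Lemma \ref{lem:generic}, the values close to $\xi$ and outside $\xi+\beta^\perp$ are regular. So the left hand side does not depend on $\xi_\pm$. We take $\beta$ primitive, $\nu\in\Lambda^*$ with $\langle\nu,\beta\rangle=1$, and $\xi_\pm=\xi\pm\varepsilon\nu$.

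Let a circle rotate the sphere $S^2$, with a moment map $h$ of image $[-\varepsilon,\varepsilon]$. Let $T$ act on $S^2$ through the character $-\nu$. The reduced space
$$
X'=\{(x,u)\in X\times S^2\ \vert\ \Psi(x)=\xi+h(u)\nu\}/T
$$
is compact. It is an orbifold, because $\Psi(x)$ is a regular value when $h(u)\neq0$, and $\beta$ does not fix $u$ when $h(u)=0$. The circle acts on $X'$, and on the pull-back of $E$, through the factor $S^2$. Its fixed set has two parts.

- Over the poles we find $X_{\xi_\pm}$. There the weight on $E$ is $0$ and the weight on the normal line is $\pm1$.

- Over the equator we find the $P/T$. There the circle acts on $E$ and on the normal bundle $N_P$ with the weights of $\beta$.

By the fixed point formula for orbifolds \cite[Theorem 3.3]{Me}, the Laurent polynomial $RR(X',E)(z)$ is a sum of rational functions indexed by the fixed components $F$. By Kawasaki's theorem, the expansions of the term of $F$ at $z=0$ and at $z=\infty$ are $RR(F,E\otimes[N_F]_+)$ and $RR(F,E\otimes[N_F]_-)$, graded by the weights of the circle. Computing the constant term of $RR(X',E)(z)$ in both ways, we get
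$$
RR(X_{\xi_-},E)+\sum_P RR(P/T,E\otimes[N_P]_+)=RR(X_{\xi_+},E)+\sum_P RR(P/T,E\otimes[N_P]_-).
$$
This is the stated formula. $\Box$

\subsection{Proof of Theorem A}\label{sec:proofA}

A component $Z$ of $M^\beta$ is a connected Hamiltonian $K_\beta$-manifold with proper moment map, so $P_Z$ is connected. The $P_Z$ are therefore the components of $Y^\beta\cap\Phi^{-1}(\xi)$. The splitting (\ref{eq:split}) holds with $\Ncal_Z$ equal to the normal bundle of $Y^\beta$ in $Y$. This bundle is not zero, since $\beta\notin\vec A^\perp$.

For $(\mu,k)\in\Xi$, we apply Proposition \ref{prop:abelian} to the $T/\Gamma$-manifold $Y$ and the bundle $L^k\otimes\Cbb_{-\mu}$. For $(\mu,k)\notin\Xi$, both sides of the formula vanish. Lemma \ref{lem:levels} then gives the inclusion of the levels in $\bigcup_Z\Lev(\Ncal_Z)$, and the equality when there is only one $Z$. If $\Pi$ contains a facet, the function $\langle\Phi,\beta\rangle$ on $Y$ is extremal along the connected set $\Phi^{-1}(\xi)$. This set is then fixed by $\beta$, and there is only one $Z$.

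Suppose now that the wall is interior. The function $\langle\Phi,\beta\rangle$ has no local extremum on $Y$ at the points of $P_Z$, so $s^\pm>0$. Lemma \ref{lem:levels} gives Paradan's criterion:
\begin{equation}\label{eq:parity}
\begin{array}{c}
\pm s^\pm\ \hbox{is a level of the jump if $\rk\Ncal_Z^\pm$ has the same parity}\\
\hbox{for all the $Z$ such that $s^\pm(\Ncal_Z)=s^\pm$.}
\end{array}
\end{equation}
Normalize $\beta$ to be primitive for $T/\Gamma$. If $\Ncal_Z^\pm$ has an even weight, the element of order $2$ of the circle generated by $\beta$ fixes the points near $P_Z$ in the corresponding directions. These points lie in $\Phi^{-1}(\cg_\mp)$. So, under the last hypothesis of Theorem A, all the weights of $\Ncal_Z^\pm$ are odd. Then $\rk\Ncal_Z^\pm\equiv s^\pm(\Ncal_Z)$ modulo $2$, and (\ref{eq:parity}) applies. $\Box$

\begin{ex}\label{ex:cancel}
Let a circle act on $(\Pbb^1)^3$ with speeds $1,1,2$, and take $L=\mathcal O(1,1,1)$. The middle critical level contains two fixed points, with weights $(1,1,-2)$ and $(-1,-1,2)$. Since
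$$
\frac1{(1-z^{-1})^2(1-z^2)}+\frac1{(1-z)^2(1-z^{-2})}=0,
$$
the jump is zero. So the inequality $\mm_{\cg_+}\neq\mm_{\cg_-}$, stated at the end of \cite[Section 3.4]{P}, needs a hypothesis on the fixed components.
\end{ex}

\subsection{The reflection formula}

We return to a reflecting wall and to the $G$-manifold $U$ of Section \ref{sec:reflecting}. The maximal torus of $G$ is a finite cover of $T/\Gamma$. Passing to this torus only extends $\mm_\cg$ by zero from $\Xi$ to a finer lattice. Until the end of Section \ref{sec:jump}, we write $T$ for the maximal torus of $G$. Note that $q(\mu,k)=\langle\mu,\beta\rangle$.

For a $G$-bundle $E$ on $U$, put $\mm_E(\mu)=RR(M_a,E\otimes\Cbb_{-\mu})$, with $a\in\cg$ close to $\xi$. Thus $\mm_{L^k}(\mu)=\mm_\cg(\mu,k)$.

\begin{theo}\label{th:reflection}
For every weight $\mu$,
$$
\mm_E(\mu)+\mm_E(s_\alpha\bullet\mu)=\sum_P RR\big(P/T,\ E\otimes\Cbb_{-\mu}\otimes(1-\Cbb_{-\alpha})\otimes\delta(N_P)\big),
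$$
where $P$ runs over the components of $U^\beta\cap\Phi^{-1}(\xi)$.
\end{theo}

{\em Proof.} The $T$-moment map $\Psi$ of $U$ is not proper near $\xi$, so we first make a non-abelian symplectic cut \cite{Wo,Me}. Let $\Phi'$ be the $\su$-component of $\Phi$. The open set $\{\Phi'\neq0\}$ is $G\times_T(Y\cap U)$. The action of $\beta$ on $Y\cap U$ defines on it a locally free circle action, which commutes with $G$ and lifts to $E$. Its Hamiltonian is $\Vert\Phi'\Vert$, suitably normalized. Cutting at a small level $\varepsilon$, we get a Hamiltonian $G$-orbifold $X$ carrying the bundle $E$. It is the union of $\{\Vert\Phi'\Vert<\varepsilon\}$ and of a divisor. Now $\Psi$ is proper over a neighborhood of $\xi$.

The divisor is the product of a sphere, on which $\SU(2)$ acts, with an orbifold on which $S$ acts locally freely. It meets $\Psi^{-1}(\xi)$ only over the equator of the sphere, where $T$ has finite stabilizers. A point of $\Psi^{-1}(\xi)$ with infinite stabilizer is therefore a point of $U$. Its infinitesimal stabilizer is $\tg\cap\su=\Rbb\beta$, and so it lies in $\Phi^{-1}(\xi)$. Hence Proposition \ref{prop:abelian} applies to $X$, with the components $P$ of the statement and with $\xi_\pm=\xi\pm t\alpha$ for small $t>0$.

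We pass from the quotients by $T$ to the quotients by $G$ as in \cite{Ma}. The suborbifold $\Phi^{-1}(\xi_\pm)/T$ of $X_{\xi_\pm}=\Psi^{-1}(\xi_\pm)/T$ has symplectic normal bundle $\ggot/\tg\simeq\Cbb_{\pm\alpha}$. It is the zero set of the $(\ggot/\tg)^*$-component of $\Phi$. We regard this component as a section of the line bundle $\Cbb_{\pm\alpha}$. Its normal derivative is invertible and $T$-equivariant, hence complex linear. The Koszul formula gives, for every $T$-bundle $F$,
$$
RR(\Phi^{-1}(\xi_\pm)/T,F)=RR\big(X_{\xi_\pm},F\otimes(1-\Cbb_{\mp\alpha})\big).
$$

We apply Proposition \ref{prop:abelian} to $E\otimes\Cbb_{-\mu}\otimes(1-\Cbb_{-\alpha})$. Since $1-\Cbb_{-\alpha}=-\Cbb_{-\alpha}\otimes(1-\Cbb_\alpha)$, the left hand side of that proposition is
$$
\mm_E(\mu)+RR\big(\Phi^{-1}(\xi_-)/T,\ E\otimes\Cbb_{-\mu-\alpha}\big).
$$
A representative of $s_\alpha$ maps $\Phi^{-1}(\xi_-)$ onto $\Phi^{-1}(\xi_+)$. So the last term is $\mm_E(s_\alpha(\mu+\alpha))=\mm_E(s_\alpha\bullet\mu)$. $\Box$

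\subsection{Proof of Theorem B}

Cases (a) and (b) of Theorem B are those of Proposition \ref{prop:three}, so they exclude each other.

\medskip

{\em Case (c).} We have $\hd_\cg(\xi)>0$ by Propositions \ref{prop:nonreflecting} and \ref{prop:three}. For $(\mu,k)\in\Xi$, (\ref{eq:leading}) gives
$$
\mm_\cg(\mu+nk_0\xi,k+nk_0)=(nk_0)^d\,\hd_\cg(\xi)+O(n^{d-1}).
$$
Hence $q(\mu,k)$ is a level of $\mm_\cg$.

\medskip

{\em Case (b).} Let $J(\mu,k)=RR(P/T,L^k\otimes\Cbb_{-\mu}\otimes\delta(\Ncal))$. Put $\varpi=\alpha/2$, and let $\mathcal O$ be the line bundle $G\times_T\Cbb_\varpi$ on $G\cdot\beta$. We apply Theorem \ref{th:reflection} to $E=L^k\otimes\pi^*\mathcal O^{n}$, with $n\in\Zbb$.

On $G\cdot\beta\setminus\{-\beta\}$, the bundle $\mathcal O$ is $T$-equivariantly isomorphic to $\Cbb_\varpi$. The inequality $\langle\Phi,\pi\rangle\geq0$ shows that $\pi\neq-\beta$ on $\Phi^{-1}(a)$ for $a\in\cg$. Hence $\mm_E(\mu)=\mm_\cg(\mu-n\varpi,k)$.

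We have $(1-\Cbb_{-\alpha})\otimes\delta(N_P)=\delta(\Ncal)$, so the term of $P$ is $J(\mu-n\varpi,k)$. The reflection $s_\alpha$ reverses $\beta$, so it changes $\delta$ into $-\delta$. The term of $s_\alpha P$ is therefore
$$
-RR\big(P/T,\ E\otimes\Cbb_{-s_\alpha\mu}\otimes(1-\Cbb_\alpha)\otimes\delta(N_P)\big)=J(s_\alpha\bullet\mu-n\varpi,k).
$$

Now take $\langle\mu,\beta\rangle=-1$, so that $s_\alpha\bullet\mu=\mu$. The reflection formula becomes $2\,\mm_\cg(\mu-n\varpi,k)=2J(\mu-n\varpi,k)$. Every weight is of the form $\mu-n\varpi$, so $\mm_\cg=J$. The levels are given by Lemma \ref{lem:levels}.

\medskip

{\em Case (a).} We use Theorem \ref{th:reflection} with $E=L^k$. Since $\rk N_P^\pm\geq2$, we have $s^\pm(N_P)\geq2$. If $\langle\mu,\beta\rangle=-1$, the right hand side only involves the parts of $\delta(N_P)$ of weights $-1$ and $1$, which are zero. Hence $\mm_\cg(\mu,k)=0$.

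It remains to show that $-2$ is a level. For $i\in\Zbb$, consider the polynomial
$$
f_i(n)=\mm_\cg(i\alpha+nk_0\xi,nk_0)=RR(M_a,\Lcal^n\otimes\Cbb_{-i\alpha}).
$$
It gives values of $\mm_\cg$ on the level $q=2i$. Counting dimensions, we find $\frac12\dim P/T=d+2-\rk N_P\leq d-2$. By the reflection formula and (\ref{eq:leading}), $f_i+f_{-1-i}$ has degree at most $d-2$. Let $h(i)$ be the coefficient of $n^{d-1}$ in $f_i$. We obtain
\begin{equation}\label{eq:odd}
\hd_\cg(\xi)=0\qquad\hbox{and}\qquad h(i)+h(-1-i)=0 .
\end{equation}

We compute $h(i)$ by (\ref{eq:AK}) for the effective torus $T/\Gamma$, of which $\alpha$ is a character. Only $M_a$ itself and the components $D$ of real codimension two contribute, and
$$
h(i)=u\,i+u'+\sum_{(t,D)}\frac{v_D\,t^{-i\alpha}}{1-\zeta_{t,D}^{-1}},\qquad
v_D=\frac1{\vert H_D\vert}\int_D\frac{c_1(\Lcal)^{d-1}}{(d-1)!}.
$$
Here $u=k_0^{d-1}\partial_\alpha\hd_\cg(\xi)$, the number $u'$ is a constant, and $\zeta_{t,D}\neq1$ is the root of unity by which $t$ acts on the normal line of $D$. We have $u>0$, by (\ref{eq:odd}) and the lower bound in Proposition \ref{prop:three}(a). We have $v_D\geq0$, because $c_1(\Lcal)$ is a limit of classes $k_0[\Omega_a]$ for which $D$ is symplectic.

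Write $h(i)=u(i+\frac12)+\sum_\omega c_\omega\omega^i$, where $\omega$ runs over roots of unity. Averaging the second relation of (\ref{eq:odd}) over a period gives $c_1=0$. For $\omega\neq1$, the coefficient $c_\omega$ is a sum of terms $v_D/(1-\zeta_{t,D}^{-1})$, whose real parts are $v_D/2\geq0$. Hence $h(0)\geq u/2>0$, and $h(-1)=-h(0)\neq0$. So $f_{-1}\neq0$ and $-2$ is a level. $\Box$

\begin{ex}
Let $\SU(2)$ act on a product of spheres, and take $\xi=0$. The radii $(1,1,1)$, $(2,1,1)$ and $(1,1)$ give the cases (a), (b) and (c) respectively. On $\Xi$, the corresponding functions $\mm_\cg$ are $\mu+1$, $\frac\mu2+1$ and $1$. In the second case $\mu$ is even, $a_1=2$, and the exact strip is $-4<\mu<0$.
\end{ex}

\section{Branching laws and weight multiplicities}\label{sec:rep}

\subsection{Proof of Theorem C}

Let $K\times\tilde K$ act on the cotangent bundle $M=\tilde K\times\tilde\kg^*$ by $(k,\tilde k)\cdot(g,\eta)=(kg\tilde k^{-1},\tilde k\eta)$. The bundle $L$ is trivial, and the moment map
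$$
\Phi(g,\eta)=\big((g\eta)\vert_\kg,\,-\eta\big)
$$
is proper. For the factor $\tilde K$ we use the opposite Weyl chamber. The face $\sigma$ is the whole open Weyl chamber, and $\Delta$ is the branching cone. The reduced space at $(\mu,-\lambda)$ is the reduced space of $\tilde K\cdot\lambda$ at $\mu$. By the Borel-Weil theorem and \cite{MS}, the $\mm_\cg$ are the periodic polynomials of the branching law.

Consider a wall with $\xi\in\sigma$, and write $\beta=(\gamma,\tilde\gamma)$. The point $(g,\eta)$ is fixed by $\beta$ if and only if $g\tilde\gamma=\gamma$ and $\tilde\gamma$ fixes $\eta$. Since $M^\beta$ is not empty, $\gamma=w\tilde\gamma$ for some $w$ in the Weyl group of $\tilde K$. Then $M^\beta$ is isomorphic to the cotangent bundle of the centralizer $\tilde K_\gamma$, which is {\em connected}. The function $\langle\Phi,\beta\rangle$ vanishes on $M^\beta$, so $q=\langle\mu-w\lambda,\gamma\rangle$.

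The weights of $\beta$ on the normal bundle of $M^\beta$ are the non-zero numbers $\pm\langle\tilde\alpha,\tilde\gamma\rangle$, where $\tilde\alpha$ runs over the positive roots of $\tilde K$. By (\ref{eq:split}), the weights of $\Ncal_Z$ are the non-zero $\langle w\tilde\alpha,\gamma\rangle$, from which one removes the non-zero $\langle\alpha,\gamma\rangle$, for $\alpha$ a positive root of $K$. Their absolute values are $b_1,\ldots,b_r$, and their sum is $2\langle w\tilde\rho-\rho,\gamma\rangle$. Hence
$$
\pm s^\pm=\langle w\tilde\rho-\rho,\gamma\rangle\pm\frac12\sum_i b_i .
$$
Theorem C is now the case of Theorem A where there is only one $Z$. $\Box$

\medskip

The other walls of the branching cone are covered by Theorem B.

\subsection{The case of $\mathrm U(n)$}

Take $K=\mathrm U(n)$, embedded diagonally in $\tilde K=K\times K$. The multiplicities are the Littlewood-Richardson coefficients $c^\mu_{\lambda\lambda'}$. The cone spans the hyperplane $\vert\mu\vert=\vert\lambda\vert+\vert\lambda'\vert$, and the $\mm_\cg$ are polynomials by \cite{Ra}.

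\begin{coro}\label{cor:LR}
A wall which contains a triple of regular weights has an equation
$$
q=\sum_{r\in R}\mu_r-\sum_{i\in I}\lambda_i-\sum_{i\in I'}\lambda'_i=0,\qquad\vert I\vert=\vert I'\vert=\vert R\vert=p,\quad 0<p<n.
$$
Put $e=\sum_{i\in I}i+\sum_{i\in I'}i-\sum_{r\in R}r-\frac{p(p+1)}2$. For $j\in\Zbb$, the jump across the wall is divisible by $q-j$ if and only if
$$
-e<j<p(n-p)-e .
$$
\end{coro}

{\em Proof.} If $X$ is in the center of $\kg_\gamma$, then $(X,w^{-1}X)$ fixes $M^\beta$ pointwise. As $\xi$ is generic, this center has dimension at most $\dim\vec\Pi^\perp=2$. The vector $\gamma$ is not central in $\kg$, so it has exactly two eigenvalues. We may assume that it is the indicator function of a set $R$ with $p$ elements. Then $r=p(n-p)$ and all the $b_i$ are equal to $1$. The sum of the coordinates of $\rho$ indexed by $I$ is $\frac{p(n+1)}2-\sum_{i\in I}i$, and similarly for $I'$ and $R$. This gives $s^-=e$ and $s^+=p(n-p)-e$. $\Box$

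\subsection{Proof of Theorem D(a)}

We apply Theorem A to the action of $T$ on $M=K\cdot\lambda$. Here $A=\tg^*$, and we need only consider interior walls. The center of $\kg_\beta$ fixes $M^\beta$, so it is a line. Hence we may take $\beta$ in the Weyl orbit of a fundamental coweight. The same is then true of $-\beta$, so it is enough to treat $s^-$.

For $\gamma\in W\cdot\beta$, put
$$
\ell(\gamma)=\sharp\{\alpha>0\ \vert\ \langle\alpha,\gamma\rangle<0\},\qquad
s(\gamma)=\sum_{\alpha>0}\max(0,-\langle\alpha,\gamma\rangle).
$$
A component $Z$ of $M^\beta$ contains a point $w\lambda$. We choose $w$ so that $\gamma=w^{-1}\beta$ is non-negative on the positive roots orthogonal to $\lambda$. Then $\rk\Ncal_Z^-=\ell(\gamma)$ and $s^-(\Ncal_Z)=s(\gamma)$. The sum $s(\gamma)+\langle\rho,\gamma\rangle$ is constant on $W\cdot\beta$. By (\ref{eq:parity}), it is therefore enough to check that, on this orbit, {\em the parity of $\ell(\gamma)$ is determined by $\langle\rho,\gamma\rangle$}.

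- If $\beta$ is minuscule, then $\ell=s$. This covers the type $A_n$, three orbits of $D_4$, the orbit of $(1,0,0)$ in $B_3$, and the orbit of $\frac12(1,1,1)$ in $C_3$.

- If $\beta$ is the coroot of a long root, then $s(\gamma)=\ell(\gamma)$ when $\langle\rho,\gamma\rangle>0$, and $s(\gamma)=\ell(\gamma)+1$ otherwise. This covers the last orbit of $D_4$ and the orbit of $(1,1,0)$ in $B_3$.

- In rank two, the orbit is a chain along which $\langle\rho,\gamma\rangle$ decreases strictly. The function $\langle\rho,\gamma\rangle$ is also injective on the orbit of $(1,1,1)$ in $B_3$ and on the orbit of $(1,0,0)$ in $C_3$.

- There remains the orbit of $(1,1,0)$ in $C_3$, where $\rho=(3,2,1)$. The only coincidences are between $(1,-1,0)$ and $(0,1,-1)$, where $\ell=3$, and between their opposites, where $\ell=4$. $\Box$

\subsection{Proof of Theorem D(b)}

Let $\lambda$ be regular, and let $\beta$ be a fundamental coweight. The components of $M^\beta$ are the orbits $Z_w=K_\beta\cdot w\lambda$, where $w\lambda$ is dominant for $K_\beta$. We write $\Cbb_{[\eta]}=K_\beta\times_T\Cbb_\eta$, and we denote by $\mathfrak u$ the $K_\beta$-module with weights the roots $\alpha$ such that $\langle\alpha,\beta\rangle>0$.

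The weights of the normal space of $Z_w$ at $w\lambda$ are obtained from those of $\mathfrak u$ by reversing the positive roots $\alpha$ with $w^{-1}\alpha<0$. Since $[\Cbb_{-\alpha}]_\pm=-\Cbb_{-\alpha}\otimes[\Cbb_\alpha]_\pm$, we get
$$
\delta(\Ncal_{Z_w})=\det(w)\,\Cbb_{[w\rho-\rho]}\otimes\delta(\mathfrak u).
$$
Here we have identified the bundle $K_\beta\times_T\mathfrak u$ with $Z_w\times\mathfrak u$. Write $\delta(\mathfrak u)=\sum_\eta D(\eta)\Cbb_\eta$. Theorem A becomes
\begin{equation}\label{eq:convolution}
\mm_{\cg_+}(\mu,k)-\mm_{\cg_-}(\mu,k)=\sum_\eta D(\eta)\sum_w\det(w)\,p_w(\mu-\eta,k),
\end{equation}
where $p_w(\mu,k)=RR(P_{Z_w}/T,\Cbb_{[w\bullet k\lambda]}\otimes\Cbb_{-\mu})$.

The function $p_w$ is supported on the set where $\mu-w\bullet k\lambda$ lies in the root lattice of $K_\beta$, and it is a periodic polynomial on this set. For $k$ large and $\mu/k$ close to $\xi$, it is the multiplicity of $\mu$ in the $K_\beta$-module of highest weight $w\bullet k\lambda$. This follows from \cite{MS}, since the reduced space of $K_\beta\cdot(w\bullet k\lambda)$ at $\mu$ is then, up to scale, a small deformation of $P_{Z_w}/T$.

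\medskip

{\em The types $B_4$, $C_4$, $D_5$ and $F_4$.} In each type we give a hyperplane $\Pi$ orthogonal to $\beta$ such that exactly two components $Z_w,Z_{w'}$ lie over $\Pi$. They will satisfy
$$
\det(w)=-\det(w')\qquad\hbox{and}\qquad\langle w\rho,\beta\rangle=\langle w'\rho,\beta\rangle .
$$
Then $w\bullet k\lambda-w'\bullet k\lambda$ is in the root lattice of $K$ and is orthogonal to $\beta$, so it is in the root lattice of $K_\beta$. Thus $p_w$ and $p_{w'}$ are periodic polynomials on the same set. We also give a point $\xi_0\in\Pi$, interior to the images of both components, such that $p_w=p_{w'}$ when $\xi$ is close to $\xi_0$. By (\ref{eq:convolution}), the jump at a generic rational point $\xi$ close to $\xi_0$ is then zero.

In all four cases, $K_\beta$ has one simple factor of type $A_2$, and its other simple factors are of type $A_1$. The point $\xi_0$ is orthogonal to the roots of the latter, so they contribute the multiplicity $1$. For the type $A_2$, we count Gelfand-Tsetlin patterns: a weight $\mu$ of the module with highest weight $(x,y,z)$ has multiplicity
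\begin{equation}\label{eq:su3}
1+\min\big(x-y,\ y-z,\ x-\max_i\mu_i,\ \min_i\mu_i-z\big).
\end{equation}

For the classical types we use the standard coordinates, $\beta=e_1+e_2+e_3$, and the following data.
{\small
$$
\begin{array}{c|c|c|c|c|c}
 &\lambda&w\lambda&w\rho&\det w&\xi_0\\ \hline
B_4&(5,4,2,1)&(4,2,-5,1)&\frac12(5,3,-7,1)&-1&(\frac72,-\frac54,-\frac54,0)\\
 & &(4,-1,-2,5)&\frac12(5,-1,-3,7)&+1& \\ \hline
C_4&(5,4,3,1)&(4,3,1,5)&(3,2,1,4)&-1&(\frac83,\frac83,\frac83,0)\\
 & &(5,4,-1,3)&(4,3,-1,2)&+1& \\ \hline
D_5&(14,11,6,4,2)&(11,6,-14,4,-2)&(3,2,-4,1,0)&+1&(10,-\frac72,-\frac72,0,0)\\
 & &(11,-2,-6,14,4)&(3,0,-2,4,1)&-1&
\end{array}
$$
}
The components of $M^\beta$ correspond to the choices of three coordinates of $\lambda$, with signs. The two choices in the table are the only ones with sum $1$, $8$ and $3$ respectively. In the types $B_4$ and $D_5$, the minimum in (\ref{eq:su3}) is attained by the third term for both components. We find $p_w=p_{w'}=4k-\mu_1$ and $p_w=p_{w'}=11k-\mu_1$ respectively. In the type $C_4$, it is attained by the first term, and $p_w=p_{w'}=k+1$.

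For $F_4$ we use the coordinates of Bourbaki, in which $\rho=\frac12(11,5,3,1)$. We take $\beta=(2,1,1,0)$, $\lambda=\frac12(15,7,5,1)$ and $\xi_0=\frac73\beta$, so that $\langle\xi_0,\beta\rangle=14$. The vectors $\gamma=w^{-1}\beta$ are the $96$ signed permutations of $\beta$. Exactly two of them satisfy $\langle\lambda,\gamma\rangle=14$, and both satisfy $\langle\rho,\gamma\rangle=10$. The next table gives the two simple roots of the system $A_2$ orthogonal to $\gamma$, and the values of $\lambda$ and $\rho$ on their coroots.
$$
\begin{array}{c|c|c|c|c}
\gamma&\ell(\gamma)&\hbox{simple roots}&\lambda&\rho\\ \hline
(2,-1,1,0)&4&e_4,\ \ \frac12(1,1,-1,-1)&(1,8)&(1,6)\\
(1,2,0,-1)&5&\frac12(1,-1,-1,-1),\ \ e_3&(1,5)&(1,3)
\end{array}
$$
We have $\det(w)=(-1)^{\ell(\gamma)}$. The two highest weights for $A_2$ have Dynkin labels $(k,8k+5)$ and $(k,5k+2)$, and $\xi_0$ is central for $K_\beta$. So (\ref{eq:su3}) gives $p_w=p_{w'}=k+1$.

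\medskip

{\em The other types.} We argue by induction on the rank, along the inclusions
$$
B_n\subset B_{n+1},\quad C_n\subset C_{n+1},\quad D_n\subset D_{n+1},\quad D_5\subset E_6\subset E_7\subset E_8 .
$$
Let $\omega$ be a fundamental coweight of $K$. Suppose that the semi-simple part of $K_\omega$ has a regular weight $\lambda_1$ and an interior wall, at a point $\xi_1$, with zero jump. Extend $\lambda_1$ to a regular dominant weight $\lambda$ of $K$. Then $\xi_1$ is identified with an interior point of the facet $\Phi(K_\omega\cdot\lambda)$ of $\Delta$.

Let $\mm(\mu,k)$ and $\mm_1(\mu,k)$ be the multiplicities of $\mu$ in the modules of highest weight $k\lambda$ for $K$ and for $K_\omega$. We group the terms of Weyl's character formula according to the cosets of the Weyl group of $K_\omega$. The non-trivial cosets only involve weights $\mu$ with $\langle k\lambda-\mu,\omega\rangle\geq k$. So, for $\mu/k\in\Delta$ close to $\xi_1$,
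$$
\mm(\mu,k)=\sum_{(n_\alpha)}\mm_1\Big(\mu+\sum_{\langle\alpha,\omega\rangle>0}n_\alpha\alpha,\ k\Big).
$$
The sum is over the $n_\alpha\in\Nbb$ such that $\sum n_\alpha\langle\alpha,\omega\rangle=\langle k\lambda-\mu,\omega\rangle$.

The arguments of $\mm_1$, divided by $k$, are close to $\xi_1$. There $\mm_1$ is given by a single periodic polynomial. The sum of a periodic polynomial over the lattice points of a dilated rational simplex is a periodic polynomial in the parameters and in the dilation factor. Hence all the chambers in $\Delta$ which meet a small neighborhood of $\xi_1$ have the same $\mm_\cg$.

It remains to find a wall in this neighborhood. Take $x\in K_\omega\cdot\lambda$ over $\xi_1$ with $\dim\tg_x=2$. Let $\eta$ be a weight of $\tg_x$ on the normal space of $K_\omega\cdot\lambda$, extended to $\tg$; we have $\langle\eta,\omega\rangle>0$. In the local model at $x$, the points fixed by $\tg_x\cap\ker\eta$ map onto a neighborhood of $\xi_1$ in $\xi_1+\tg_x^\perp-\Rbb^{\geq0}\eta$. This is a piece of hyperplane made of singular values, and it enters the interior of $\Delta$. Its generic rational points close to $\xi_1$ give interior walls with zero jump. $\Box$

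\section{Multiplicities in symmetric algebras}\label{sec:linear}

Let $E$ be a unitary $K$-module with weights $\eta_1,\ldots,\eta_N$, such that $S^\bullet(E)^K=\Cbb$. Let $N_E(\mu)$ be the multiplicity of $V_\mu$ in $S^\bullet(E)$. For a torus this is a vector partition function. For $E=\Cbb^a\otimes\Cbb^b\otimes\Cbb^c$ and a product of unitary groups, it gives the Kronecker coefficients.

The moment map of $M=E^*$ is proper, and its chambers are cones. We have $N_E=\mm_\cg$ on a chamber $\cg$. To see this, apply \cite{MS} to $\Pbb(E^*\oplus\Cbb)$ with the bundle $\mathcal O(k)$ for $k$ large. The affine part of this space is symplectically a ball of $E^*$, and it contains the fibers of the moment map over a neighborhood of $0$.

\begin{prop}
Consider a wall of $E^*$ with $\xi\in\sigma$, and write $x_\pm=\max(0,\pm x)$. The jump vanishes for $-s^-<\langle\mu,\beta\rangle<s^+$, where
$$
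s^\pm=\sum_{i=1}^N\langle\eta_i,\beta\rangle_\mp-\sum_{(\alpha,\xi)>0}\langle\alpha,\beta\rangle_\pm ,
$$
and both inequalities are optimal. More precisely, its set of levels is $\Lev(\Ncal)$. Here the weights of $\Ncal$ are the non-zero $-\langle\eta_i,\beta\rangle$, from which one removes the non-zero $\langle\alpha,\beta\rangle$ with $(\alpha,\xi)>0$.
\end{prop}

{\em Proof.} The set $M^\beta$ is a linear subspace. It is connected, and $\langle\Phi,\beta\rangle$ vanishes on it. So Theorem A applies with only one $Z$ and with $q=\langle\mu,\beta\rangle$. The weights of $\Ncal=\Ncal_Z$ are given by (\ref{eq:split}). $\Box$

\medskip

Together with Theorem B, this determines the exact strip at every wall of $N_E$.

\end{document}
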